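\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\FF{\mathbb{F}}
\def\EE{\mathbb{E}}

\begin{document}

\title{Spectral gaps of groups generated by transvections over $\FF_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be generated by symplectic transvections of an $\FF_2$-space $V$, and suppose that their graph is connected and has a subgraph equivalent to $E_6$. We prove that, for arbitrary rates on the generators, the random walk on $\Gamma$ and the random walk on its orbits in $V$ have the same spectral gap up to an absolute constant. Aldous' spectral gap theorem therefore holds, up to this constant, for every irreducible group generated by symplectic transvections over $\FF_2$. We also obtain a sharp lower bound for the gap with unit rates, and we show that the gap of any universal family of random Pauli rotations is comparable to its second-moment gap.
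\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite dimensional $\FF_2$-space carrying an alternating form $\Omega$, possibly degenerate. Each $a\in V$ gives a symplectic transvection $\tau_a(x)=x+\Omega(x,a)a$. For $B\subset V-\{0\}$, let $\Gamma_B$ be the group generated by the $\tau_b$, $b\in B$, and let $Gr(B)$ be the graph on $B$ whose edges are the pairs with $\Omega(a,b)=1$. Applying each $\tau_b$ at a rate $w(b)>0$ drives two Markov chains, one on $\Gamma_B$ and one on $V$. The communicating classes of the second chain are the $\Gamma_B$-orbits, which were determined in \cite{BHII,J,SSVZ,S}. In this paper we show that the walk on these orbits also controls the rate of convergence of the walk on the group. If $Gr(B)$ is connected and has a subgraph equivalent to the Dynkin graph $E_6$, then the two spectral gaps agree up to a factor independent of $V$, $B$ and $w$ (Theorem~\ref{th:main}). Here $V$ has $2^n$ elements, while $\Gamma_B$ typically has about $2^{n^2/2}$.

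The groups $\Gamma_B$ fall into two families, and a theorem of Seven \cite{S} tells them apart by their six-vertex subgraphs. The first consists of symmetric groups and their extensions by $2$-groups. For symmetric groups the comparison of the two gaps is Aldous' conjecture, proved with equality by Caputo, Liggett and Richthammer \cite{CLR}. Versions are known for wreath products \cite{Ce,LP} and for certain walks by coordinate subgroups of $U(n)$ \cite{AP}. The second family, the one containing $E_6$, includes the symplectic and orthogonal groups over $\FF_2$. It is the typical case both for the monodromy groups of singularities \cite{J} and for the groups whose orbits count the components of real double Bruhat cells \cite{SSVZ}. To our knowledge, no comparison uniform in the dimension was known for this family. Eberhard's diameter bound \cite{E} gives an inverse polynomial gap for classical groups with unit rates, and the passage from vectors to the group in \cite{EJ} loses a power of $n$. For unit rates we find the exact order of the worst case, namely $n^{-2}$ (Theorem~\ref{th:unit}).

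The same groups govern quantum circuits made of Pauli rotations; see \cite{Cu} for the role of the classification there. Baer and Haah \cite{BaH} recently proved that uniformly random Pauli rotations and brickwork circuits have a constant gap in all representations. Dong and Fan \cite{DF} computed exact gaps for the uniform rotations and for Clifford gates on a weighted path. We treat every distribution on Pauli strings that generates $SU(2^n)$, with no symmetry or locality assumption, and show that the second moment determines its gap up to an absolute constant (Theorem~\ref{th:pauli}).

Our proof does not use the octopus inequality of \cite{CLR}. It starts from a device of Burger, Shalom and Kassabov \cite{Bu,Sh,K}: an almost invariant vector has a spectral measure on the dual of an abelian subgroup $A$, and this measure is almost invariant under those elements that normalize $A$ and nearly fix the vector. The difficulty is that our generators need not normalize $A$, and the errors made by correcting them one at a time cannot be summed over arbitrary rates. We instead run the walk for a whole relaxation time and correct the resulting element once, inside a subgroup of bounded order. A coupling of two independent walks provides that subgroup, and Seven's theorem provides a suitable $A$.

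\section{Main Results}

We first recall the facts we need about orbits. Subgraphs are always induced, and $W_0$ denotes the radical of $\Omega$ on a space $W$. If $B$ is a basis, $Q_B$ is the quadratic form with polarization $\Omega$ that equals $1$ on $B$. A \emph{basic move} replaces $b\in B$ by $a+b$, where $a\in B$ is adjacent to $b$; it changes neither $\Gamma_B$ nor $Q_B$. Bases, and their graphs, are \emph{equivalent} if they are related by basic moves. The graph $E_6$ is a path $x_1,\dots,x_5$ with a leaf $x_6$ attached to $x_3$.

\begin{theorem}[\cite{BHII,J,S}]\label{th:known}
Let $B$ be a basis of $V$ with $Gr(B)$ connected and $|B|\geq3$.
\begin{itemize}
\item[(i)] If $Gr(B)$ has a subgraph equivalent to $E_6$, then the $\Gamma_B$-orbits in $V-V_0$ are the two level sets of $Q_B$.
\item[(ii)] Otherwise $B$ is equivalent to a tree $D_{m,k}$, that is, a path $a_1,\dots,a_m$ with leaves $c_1,\dots,c_k$ attached to $a_m$.
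\end{itemize}
\end{theorem}

In case (ii), consider the linear map $\pi:V\to\FF_2^{m+2}$ given by $\pi(a_i)=\epsilon_i+\epsilon_{i+1}$ and $\pi(c_j)=\epsilon_{m+1}+\epsilon_{m+2}$. It carries $\Omega$ to the dot product, the orbit of $B$ to vectors of weight two, and the corresponding transvections to transpositions.

\begin{definition}
A set $B\subset V$, not necessarily linearly independent, is \emph{of type $E$} if $Gr(B)$ is connected and has a subgraph equivalent to $E_6$.
\end{definition}

\begin{definition}
A \emph{weight} on a finite group $G$ is a function $w\geq0$ with $w(g)=w(g^{-1})$. Put $L_w=\sum_g w(g)(1-g)$. For a finite $G$-set $M$, the \emph{gap} $\lambda_w(M)$ is the least eigenvalue of $L_w$ on the orthogonal complement of the $G$-invariant functions in $\ell^2(M)$.
\end{definition}

Thus $\lambda_w(G)$ is the least eigenvalue of $L_w$ over all non-trivial irreducible representations, and $\lambda_w(G)\leq\lambda_w(M)$. Positive rates on $B$ are regarded as a weight on $\Gamma_B$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

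\subsection{Groups generated by symplectic transvections}

Our main result is the following.

\begin{theorem}\label{th:main}
For every $B\subset V$ of type $E$ and all positive rates $w$ on $B$,
$$c\,\lambda_w(V)\leq\lambda_w(\Gamma_B)\leq\lambda_w(V).$$
\end{theorem}

Combining it with \cite{CLR}, we cover all irreducible groups.

\begin{corollary}\label{cor:irr}
The same inequalities hold whenever $\Gamma_B\neq1$ acts irreducibly on $V$. In particular they hold for every weighted set of transvections generating $Sp_{2n}(2)$.
\end{corollary}

Our constant is very small, and we do not decide whether it can be taken to be $1$. Reducible groups of type $D_{m,k}$ are not treated here. Our next result is an explicit bound in terms of the graph.

\begin{theorem}\label{th:unit}
Let $B$ be of type $E$, let $n$ be the dimension of its span, and let $d$ be the diameter of $Gr(B)$. If all rates equal $1$, then
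$$\lambda_w(\Gamma_B)\geq\frac{c}{nd}\geq\frac{c}{n^2}.$$
\end{theorem}

The order $n^{-2}$ is attained (Example~\ref{ex}).

\subsection{Pauli rotations}

Let $V=\FF_2^{2n}$ with $\Omega$ non-degenerate, and let $P_x$, $x\in V$, be the Hermitian Pauli strings on $n$ qubits, so that $P_xP_y=(-1)^{\Omega(x,y)}P_yP_x$. In a representation of $SU(2^n)$, let $\Pi_b$ be the average of the circle $\{\exp(i\theta P_b)\}$, and put $\mathcal L_w=\sum_{b\in B}w(b)(1-\Pi_b)$. Let $\gamma_w$ be the infimum of its eigenvalues over all non-trivial irreducible representations. Let $\gamma_w^{(2)}$ be the same infimum over those occurring in $g^{\otimes2}\otimes\bar g^{\otimes2}$.

\begin{theorem}\label{th:pauli}
Suppose that $\Gamma_B=Sp(V)$, as is the case whenever the $iP_b$, $b\in B$, generate $\mathfrak{su}(2^n)$. Then, for all positive rates,
$$c\,\lambda_w(V)\leq\gamma_w\leq\gamma_w^{(2)}\leq\tfrac12\lambda_w(V).$$
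\end{theorem}

For instance, a linear number of generators suffices for a constant gap. This is optimal in order, since $B$ must span $V$.

\begin{corollary}\label{cor:sparse}
Choose $200n$ independent uniform vectors in $V-\{0\}$, and give each the rate $1/(200n)$. With probability at least $1-2^{-n}$, their transvections generate $Sp_{2n}(2)$, and both $\lambda_w(Sp_{2n}(2))$ and $\gamma_w$ are at least $c$.
\end{corollary}

\subsection{Non-symplectic transvections and other generators}

A general transvection has the form $1+a\otimes\alpha$, with \emph{centre} $a\in V-\{0\}$ and \emph{axis} $\alpha\in V^*-\{0\}$ satisfying $\alpha(a)=0$. For these our method needs one local hypothesis. It also applies to arbitrary generators, once boundedly many transvections are added.

\begin{theorem}\label{th:linear}
Let $\dim V\geq3$.
\begin{itemize}
\item[(i)] Let $w$ be a weight on $SL(V)$ supported on transvections. Suppose that, for some decomposition $V=E\oplus F$ with $\dim E=3$, three transvections of weight at least $\kappa$ generate $SL(E)\times1_F$. Then $\lambda_w(SL(V))\geq c\min(\kappa,\lambda_w(V))$.
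\item[(ii)] Let $G$ be $SL(V)$, or $\Gamma_B$ with $B$ of type $E$. Let $w$ be any weight on $G$, and put $\Lambda=\lambda_w(V)$. There is a set $Y\subset G$ of at most $C$ transvections such that $w'=w+\Lambda1_Y$ satisfies $\lambda_{w'}(G)\geq c\Lambda$.
\end{itemize}
\end{theorem}

\section{Gaps of groups generated by symplectic transvections}\label{sec:symp}

In this section we prove Theorem~\ref{th:main}, Corollary~\ref{cor:irr} and Theorem~\ref{th:unit}, after some preliminary statements. Unless otherwise stated, $B$ is of type $E$ and $G=\Gamma_B$.

\subsection{An abelian subgroup}

Let $\FF_2^B$ be the space with basis $B$, with the form pulled back from $V$. The kernel of $\FF_2^B\to V$ lies in the radical, where $Q_B$ is linear. Let $U$ be the quotient of $\FF_2^B$ by the part of this kernel on which $Q_B$ vanishes. Then $\Omega$ and $Q=Q_B$ descend to $U$. The map $U\to V$ and the function $Q$ together give an injection $U\to V\times\FF_2$ commuting with every $\tau_b$. Hence $G$ acts on $U$. Put $M=U^*$. The Fourier transform identifies the $G$-modules $\ell^2(M)$ and $\ell^2(U)$, so for every weight
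\begin{equation}\label{eq:M}
\lambda_w(M)=\lambda_w(U)\geq\lambda_w(V).
\end{equation}

By Theorem~\ref{th:known}(i), the orbit of $B$ in $U$ is $\Delta=\{u\in U-U_0:Q(u)=1\}$. We identify $u\in\Delta$ with $\tau_u\in G$, so that $\Delta$ is a conjugacy class generating $G$. Suppose that $Y\subset\Delta$ is of type $E$ and spans $W\subset U$. Applying Theorem~\ref{th:known}(i) to $\FF_2^Y$ shows that
\begin{equation}\label{eq:trans}
\text{$\Gamma_Y$ is transitive on each level set of $Q$ in $W-W_0$.}
\end{equation}
In particular $\tau_u\in\Gamma_Y$ for all $u\in W-W_0$ with $Q(u)=1$.

We will use the following count for a subspace $W$ of $U$:
\begin{equation}\label{eq:count}
\begin{split}
&\text{if $\Omega|_W$ has rank greater than $2j$, then $Q$ takes each value on at least}\\
&\text{a quarter of any affine subspace of codimension $j$ in $W$.}
\end{split}
\end{equation}
Indeed, the direction of such a subspace contains $y,y'$ with $\Omega(y,y')=1$, and $Q$ sums to $1$ over each coset of $\langle y,y'\rangle$.

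An \emph{anchor} is a set $X\subset\Delta$ of six vectors whose graph is equivalent to $E_6$. Fix one, let $K=\Gamma_X$, and let $E$ be the span of $X$. This space is non-degenerate of dimension $6$. By \eqref{eq:count} we can choose $z,z'\in E$ with $Q(z)=Q(z')=0$ and $\Omega(z,z')=1$. For $W\supset E$ put $W^\flat=W\cap\langle z,z'\rangle^\perp$. For $y\in U^\flat$, the Siegel transformation
$$S_y(v)=v+\Omega(v,y)z+\Omega(v,z)\bigl(y+Q(y)z\bigr)$$
is defined on $U$, and also on $V$ by taking images of $y$ and $z$. A direct computation gives $S_yS_{y'}=S_{y+y'}$, and $S_y=\tau_y\tau_{y+z}$ if $Q(y)=1$.

The form has rank at least $4$ on $W^\flat$. By \eqref{eq:count}, at least $1/8$ of $W^\flat$ lies outside a given hyperplane and has $Q=1$, while at most $1/16$ lies in the radical. So the non-radical vectors with $Q=1$ span $W^\flat$. For $Y$ and $W$ as in \eqref{eq:trans} with $Y\supset X$, it follows that
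\begin{equation}\label{eq:siegel}
S_y\in\Gamma_Y\quad\text{for all }y\in W^\flat.
\end{equation}
In particular $A=\{S_y:y\in U^\flat\}$ is a subgroup of $G$. It is isomorphic to $U^\flat$, because $S_y(z')=z'+y+Q(y)z$. We identify its character group with
$$\hat A=\{\chi\in M:\chi(z)=\chi(z')=0\}.$$
Let $P\subset G$ be the subgroup fixing $z$ and $z'$.

Finally, fix $s\in X$ and write it as $s=1+x\otimes\eta$, with $x\in V$ and $\eta\in V^*$. We say that $t,t'\in\Delta$ \emph{link} an element $g\in G$ if $t$ moves both $x$ and $g\eta$, and $t'$ moves both $gx$ and $\eta$.

\begin{lemma}\label{lem:structure}
The following statements hold.
\begin{itemize}
\item[(a)] For each $g\in G$, at least $1/32$ of the elements of $\Delta$ move both $x$ and $g\eta$. Each non-zero $\chi\in M$ is moved by at least $1/32$ of them.
\item[(b)] Each element of $\Delta$ is a product of at most seven elements of $A\cup K$.
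\item[(c)] The group $P$ normalizes $A$, and its action on $\hat A$ is the restriction of its action on $M$.
\item[(d)] Let $t,t'$ link $g$, and put $H=\langle K,gKg^{-1},t,t'\rangle$. Then $g\in HP$, and $H$ fixes every $\chi\in\hat A\subset M$ that is trivial on $A\cap H$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $s=\tau_b$. The element $\tau_u$ moves $x$ and $g\eta$ if and only if $\Omega(u,b)=\Omega(u,gb)=1$. It moves $\chi$ if and only if $\chi(u)=1$. Each condition defines a non-empty affine subspace of codimension at most $2$ in $U$. By \eqref{eq:count}, this subspace contains at least $(\frac1{16}-\frac1{64})|U|$ elements of $\Delta$.

(b) Let $u\in\Delta$. If $u\in E^\perp$, there is $y\in E^\perp$ with $\Omega(u,y)=1$, and $S_y(u)=u+z$. So after applying an element of $A$ we have $u\notin E^\perp$. By \eqref{eq:count} and \eqref{eq:trans}, after applying an element of $K$ we have $\Omega(u,z)=1$. Then $u\in z'+y+\FF_2z$ for some $y\in U^\flat$, and $S_y(u)\in z'+\FF_2z$. As $Q(u)=1$, we get $S_y(u)=z+z'$. Thus an element of $AKA$ conjugates the original $\tau_u$ to $\tau_{z+z'}\in K$.

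(c) For $p\in P$ we have $pS_yp^{-1}=S_{py}$.

(d) The set $Y=X\cup gX\cup\{t,t'\}$ is of type $E$, and $H=\Gamma_Y$. Let $W$ be its span. By \eqref{eq:trans} there is $h\in H$ with $hgz=z$. The vector $hgz'\in W$ has $Q=0$ and pairs to $1$ with $z$, so it equals $z'+y+Q(y)z=S_y(z')$ for some $y\in W^\flat$. Then $S_yhg\in P$, and $S_y\in H$ by \eqref{eq:siegel}. If $\chi\in\hat A$ is trivial on $A\cap H$, it vanishes on $W^\flat$ by \eqref{eq:siegel}, hence on $W$. So it is fixed by $\tau_u$ for every $u\in Y$.
\end{proof}

\subsection{Almost invariant vectors}\label{sub:almost}

Let $f$ be a unit vector in a non-trivial irreducible unitary representation of $G$. Put $|g|=\|f-gf\|$, so that $|g^{-1}|=|g|$ and $|gh|\leq|g|+|h|$. For $H\subset G$ put $D(H)=\max_{h\in H}|h|$. We note that
\begin{equation}\label{eq:energy}
\sum_gw(g)|g|^2=2\langle f,L_wf\rangle.
\end{equation}
A group generated by $r$ transvections $1+a_i\otimes\alpha_i$ lies in $1+\mathrm{span}\{a_i\otimes\alpha_j\}$, so it has at most $2^{r^2}$ elements. Therefore
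\begin{equation}\label{eq:bounded}
D(\langle t_1,\dots,t_r\rangle)\leq2^{r^2}\max_i|t_i|\quad\text{for transvections }t_i.
\end{equation}

The next lemma counts triangles, in the manner of \cite{Ca}.

\begin{lemma}\label{lem:class}
Let a conjugacy class $\Delta$ of involutions generate a finite group, and let $s\in\Delta$. Suppose that $st$ has order $3$ for a proportion at least $p$ of the $t\in\Delta$. In a non-trivial irreducible representation, the average of $1-t$ over $\Delta$ is a scalar $m\geq p/2$.
\end{lemma}

\begin{proof}
The operators $h_t=1-t$ are positive semidefinite and non-zero. Their average is central, hence is a scalar $m>0$, and $\mathrm{tr}\,h_t=m$ for the normalized trace. If $st$ has order $3$ and $u=sts$, then
$$h_sh_t+h_th_s\geq h_s+h_t-h_u.$$
This is checked in the three irreducible representations of $S_3$. It reads $0\geq0$ in the trivial one and $8\geq2$ in the sign representation. In the two-dimensional one both sides equal $1+2u$. So $\mathrm{tr}(h_sh_t)\geq m/2$ for these $t$, and $\mathrm{tr}(h_sh_t)\geq0$ for all others. Averaging over $t$ gives $m^2\geq pm/2$.
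\end{proof}

If $t$ moves both $x$ and $\eta$, then $st$ has order $3$. So Lemma~\ref{lem:structure}(a) allows $p=1/32$, and the average of $|t|^2$ over $\Delta$ is at least $1/32$. By Lemma~\ref{lem:structure}(b),
\begin{equation}\label{eq:far}
D(A\cup K)\geq1/42.
\end{equation}

Now let $w$ be any weight on $G$ with $\Lambda=\lambda_w(V)>0$, and put $T=1/\Lambda$. Let $(g_r)_{r\geq0}$ be the walk that starts at $1$ and is multiplied on the left by each $g$ at rate $w(g)$. In any representation $\EE g_r=\exp(-rL_w)$. It follows that
\begin{equation}\label{eq:heat}
\EE|g_r|^2\leq2r\langle f,L_wf\rangle.
\end{equation}
For $\Phi\in\ell^2(M)$, let $\bar\Phi$ be its projection to the $G$-invariant functions. By \eqref{eq:M},
\begin{equation}\label{eq:poincare}
\EE\|\Phi-g_T\Phi\|^2\geq2(1-e^{-1})\|\Phi-\bar\Phi\|^2\geq\|\Phi-\bar\Phi\|^2.
\end{equation}
Call $g$ \emph{$\delta$-good} if $|g|\leq\delta$ and $g$ is linked by some $t,t'$ with $|t|,|t'|\leq\delta$.

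\begin{proposition}\label{pr:criterion}
There is an absolute constant $\delta\in(0,1)$ such that, if $D(K)\leq\delta$, then $g_T$ is $\delta$-good with probability less than $1-\delta$.
\end{proposition}

\begin{proof}
Suppose that $D(K)\leq\delta$ and that $g_T$ is $\delta$-good with probability at least $1-\delta$. Write $f=\sum_{\chi\in\hat A}f_\chi$ in eigenvectors of $A$. Define a unit vector $\Phi\in\ell^2(M)$ by $\Phi(\chi)=\|f_\chi\|$ on $\hat A$ and $\Phi=0$ elsewhere. For $p\in P$, Lemma~\ref{lem:structure}(c) gives $(p\Phi)(\chi)=\|(pf)_\chi\|$ on $\hat A$. Hence
\begin{equation}\label{eq:P}
\|\Phi-p\Phi\|\leq|p|.
\end{equation}

Let $g$ be $\delta$-good, and let $H$ be the corresponding group from Lemma~\ref{lem:structure}(d). It is generated by at most $14$ transvections, each displacing $f$ by at most $3\delta$. So $D(H)\leq\varepsilon:=3\cdot2^{196}\delta$ by \eqref{eq:bounded}. In particular $f$ is within $\varepsilon$ of its average over $A\cap H$. That average is the sum of the $f_\chi$ with $\chi$ trivial on $A\cap H$, and all such $\chi$ are fixed by $H$. Thus
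\begin{equation}\label{eq:fixed}
\text{$\Phi$ has norm at most $\varepsilon$ on the set of points not fixed by $H$.}
\end{equation}
Write $g=hp$ with $h\in H$ and $p\in P$. Then $\|\Phi-h\Phi\|\leq2\varepsilon$ by \eqref{eq:fixed}, and $|p|\leq\varepsilon+\delta$. With \eqref{eq:P}, this gives $\|\Phi-g\Phi\|\leq4\varepsilon$. Since this holds for every good $g$, \eqref{eq:poincare} gives
$$\|\Phi-\bar\Phi\|\leq\varepsilon':=(16\varepsilon^2+4\delta)^{1/2}.$$

By Lemma~\ref{lem:structure}(a) and double counting, $s$ moves at least $1/32$ of the points of each non-zero $G$-orbit in $M$. Since $s\in H$, \eqref{eq:fixed} shows that $\bar\Phi$ has norm at most $\varepsilon+\varepsilon'$ on the points moved by $s$. It is constant on orbits, so it has norm at most $6(\varepsilon+\varepsilon')$ on $M-\{0\}$. Therefore $\|f-f_0\|\leq6\varepsilon+7\varepsilon'$, and
$$D(A)\leq12\varepsilon+14\varepsilon'.$$
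For a small enough absolute $\delta$ this contradicts \eqref{eq:far}.
\end{proof}

\subsection{A coupling}\label{sub:coupling}

Suppose now that $w$ is supported on $\Delta$ and that $L_wf=\lambda f$. Let $\ell(g)$ be the minimum of $|t|$ over all $t\in\Delta$ that move both $x$ and $g\eta$. The walk may make arbitrarily many jumps before time $T$, and the following bound does not depend on their number.

\begin{lemma}\label{lem:coupling}
If $\lambda T\leq1$, then $\EE\,\ell(g_T)\leq D(K)+16\sqrt{\lambda T}$.
\end{lemma}

\begin{proof}
Run two independent walks $g_r,g'_r$ for $0\leq r\leq R=T/2$, and put $x_r=g_rx$ and $\eta_r=g'_r\eta$. We build a third walk $h_r$, starting at $1$. When a transvection $t$ moves the current $\eta_r$ but fixes the current $x_r$, the walk $h$ copies the jumps of $g'$ by $t$. At all other times it copies the jumps of $g$ by $t$. Whatever the past, $h$ is thus multiplied by $t$ at rate $w(t)$.

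It follows that $m_r=e^{\lambda r}h_r^{-1}f-f$ is a martingale, and $\EE\|m_R\|^2=e^{\lambda T}-1\leq2\lambda T$. Projection onto the unit ball does not increase distances, so $|h_r|\leq\|m_r\|$. Doob's inequality gives
\begin{equation}\label{eq:doob}
\EE\sup_{r\leq R}|h_r|\leq3\sqrt{\lambda T}.
\end{equation}

Call a jump of $g$ or $g'$ \emph{critical} if its transvection $t$ moves both $x_r$ and $\eta_r$. Just after a critical jump, $t$ still moves both. At any other jump, the pair $(x_r,\eta_r)$ is multiplied by the same element as $h_r$. Indeed, if $t$ moves only $x_r$, then a jump of $g$ multiplies the pair and $h_r$ by $t$, and a jump of $g'$ changes neither. If $t$ moves only $\eta_r$, the roles of $g$ and $g'$ are exchanged. If $t$ fixes both, there is nothing to check.

Let $\sigma$ be the time of the last critical jump and $t_*$ its transvection. If there is none, let $\sigma=0$ and let $t_*\in K\cap\Delta$ move both $x$ and $\eta$; a neighbour of $s$ in $X$ will do. Put $k=h_Rh_\sigma^{-1}$. Then $(x_R,\eta_R)=k(x_\sigma,\eta_\sigma)$, so $kt_*k^{-1}$ moves both $x_R$ and $\eta_R$. Conjugating by $g_R^{-1}$, we obtain
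$$\ell(g_R^{-1}g'_R)\leq2|g_R|+4\sup_{r\leq R}|h_r|+|t_*|.$$
As $w$ is symmetric, $g_R^{-1}g'_R$ has the law of $g_T$. By \eqref{eq:heat}, $\EE|g_R|\leq\sqrt{\lambda T}$. By \eqref{eq:energy}, the sum of $|t|^2$ over all jumps of $g$ and $g'$ has mean $2\lambda T$, so $\EE|t_*|\leq D(K)+\sqrt{2\lambda T}$. Together with \eqref{eq:doob}, these bounds prove the lemma.
\end{proof}

\begin{proposition}\label{pr:anchor}
There is an absolute constant $\delta_1>0$ such that, if $\lambda\leq\delta_1\Lambda$, then $D(K)>\delta_1$ for every anchor.
\end{proposition}

\begin{proof}
If $t$ moves $x$ and $g^{-1}\eta$, then $gtg^{-1}$ moves $gx$ and $\eta$. So $g$ is $\delta$-good as soon as $\ell(g)+\ell(g^{-1})+2|g|\leq\delta$. Suppose that $\lambda T\leq\delta_1\leq1$ and $D(K)\leq\delta_1$. Since $g_T^{-1}$ has the law of $g_T$, Lemma~\ref{lem:coupling} and \eqref{eq:heat} bound the mean of this sum at $g=g_T$ by $37\sqrt{\delta_1}$. For $\delta_1=(\delta^2/37)^2$, Markov's inequality contradicts Proposition~\ref{pr:criterion}.
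\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Only the lower bound needs proof. Put $\lambda=\lambda_w(G)$ and choose $f$ with $L_wf=\lambda f$. Let $\theta=2^{-36}\delta_1$, and suppose that $\lambda<\theta^2\Lambda/4$. We will find an anchor in
$$B'=\{b\in B:|\tau_b|\leq\theta\}.$$
By \eqref{eq:bounded} it has $D(K)\leq\delta_1$, contradicting Proposition~\ref{pr:anchor}.

We first claim that $\Gamma_{B'}$ is transitive on $\Delta$. Otherwise there is a $\Gamma_{B'}$-invariant unit vector $\Psi\in\ell^2(\Delta)$ orthogonal to the constants. By \eqref{eq:M} and \eqref{eq:energy},
$$\Lambda\leq\langle\Psi,L_w\Psi\rangle\leq2\sum_{b\notin B'}w(b)\leq4\lambda/\theta^2,$$
contrary to our assumption.

In particular $B'$ is non-empty. Let $B''$ be a connected component of $Gr(B')$. The other components fix its span pointwise, so $\Gamma_{B''}$ is also transitive on $\Delta$, and $|B''|\geq6$. Suppose that $B''$ contains no anchor. Then Theorem~\ref{th:known}(ii) applies to $\FF_2^{B''}$.

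Since $B$ is of type $E$, basic moves produce vectors $x_1,\dots,x_6\in\Delta$ whose graph is $E_6$. Lift them to the orbit of $B''$ in $\FF_2^{B''}$ and apply $\pi$. We obtain six two-element sets, which are adjacent exactly when they share one point. Each of $x_2,x_4,x_6$ contains a point of $x_3$, so two of them contain the same point. Those two are not adjacent, so they are equal as sets and have the same neighbours. But no two of $x_2,x_4,x_6$ have the same neighbours in $E_6$. Hence $B''$ contains an anchor, and the proof is complete. \qed

\subsection{Proof of Corollary~\ref{cor:irr}}

The radical of $V$ and the span of each component of $Gr(B)$ are invariant. So $\Omega$ is non-degenerate, $Gr(B)$ is connected, and $B$ spans $V$. By Theorem~\ref{th:main} we may assume that $B$ is not of type $E$. The theorem of \cite{CLR} states that $\lambda_w(S_N)=\lambda_w(\{1,\dots,N\})$ for every weight supported on transpositions. It settles the case $\dim V=2$, where $\Gamma_B=S_3$ permutes $V-\{0\}$.

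If $\dim V\geq4$, then $\pi$ identifies $V$ with the space of even vectors in $\FF_2^N$ modulo its radical, for some $N\geq5$. The $\tau_b$ are the images of transpositions generating $S_N$. The two-element sets embed in $V$, so the standard representation of $S_N$ occurs in $\ell^2(V)$. Therefore $\lambda_w(\Gamma_B)\geq\lambda_w(S_N)=\lambda_w(\{1,\dots,N\})\geq\lambda_w(V)$. \qed

\subsection{Proof of Theorem~\ref{th:unit}}

Choose $f$ with $L_wf=\lambda f$, where $\lambda=\lambda_w(G)$. Then $\sum_b|\tau_b|^2=2\lambda$. Fix an anchor $X\subset B$, and let $b^\flat$ be the orthogonal projection of $b$ to $U^\flat$. We claim that $|S_{b^\flat}|\leq C\sqrt{d\lambda}$ for all $b\in B$.

If $b$ is at distance at most $1$ from $X$, this follows from \eqref{eq:siegel} and \eqref{eq:bounded}. Otherwise take a shortest path $b_0,b_1,\dots,b_k=b$ from $X$ to $b$. For $j\geq2$ we have $b_j\in E^\perp$, so $b_j^\flat=b_j$ and $\tau_{b_j}\in P$. Put
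$$y_j=\tau_{b_j}\cdots\tau_{b_2}(b_1^\flat)=b_1^\flat+b_2+\dots+b_j.$$
Then $|S_{y_j}|\leq|S_{y_1}|+2\sum_{i=2}^k|\tau_{b_i}|\leq C\sqrt{d\lambda}$ by the Cauchy--Schwarz inequality. Since $S_b=S_{y_k}S_{y_{k-1}}$, the claim follows.

The vectors $b^\flat$ contain a basis $I$ of $U^\flat$, and $|I|\leq n$. Each non-trivial character of $A$ equals $-1$ on some $S_y$ with $y\in I$. Hence
$$D(A)^2\leq4\|f-f_0\|^2\leq\sum_{y\in I}|S_y|^2\leq Cnd\lambda.$$
Also $D(K)^2\leq C\lambda$, so \eqref{eq:far} gives $\lambda\geq c/(nd)$. Finally $d\leq n$, because the Gram matrix of a path on $d+1$ vertices has rank at least $d$. \qed

\begin{example}\label{ex}
Let $B$ be a basis whose graph is $E_6$ with one long arm extended to give $n$ vertices, and let all rates be $1$. Write $a_1,\dots,a_m$ for the path from the end of that arm to the branch vertex, so that $m=n-3$. Define $\Psi(a_i+\dots+a_j)=m-j$ for $1\leq i\leq j<m$, and $\Psi=0$ elsewhere. A vector in the support is moved by at most four generators, and each of them changes $\Psi$ by at most $1$. So $\langle\Psi,L_w\Psi\rangle\leq Cn^2$, while $\|\Psi\|^2\geq cn^4$. The support is an exponentially small part of $\Delta$, so $\Psi$ is almost orthogonal to the invariant functions. Thus $\lambda_w(\Gamma_B)\leq\lambda_w(V)\leq C/n^2$.
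\end{example}

\section{Gaps of Pauli rotations}

In this section we use the main theorem of Baer and Haah \cite{BaH} in the following form. In every non-trivial irreducible representation of $SU(2^n)$,
\begin{equation}\label{eq:BH}
\frac1{4^n-1}\sum_{b\in V-\{0\}}(1-\Pi_b)\geq\frac1{16}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:pauli}}

The Lie algebra generated by the $iP_b$ lies in the span of the $iP_x$ with $x\in\Gamma_BB$. If it is $\mathfrak{su}(2^n)$, then $\Gamma_B$ contains every symplectic transvection and so equals $Sp(V)$.

Put $\Lambda=\lambda_w(V)$. Under conjugation by $g^{\otimes2}$ we have
$$\Pi_b(P_x\otimes P_x)=\tfrac12\bigl(P_x\otimes P_x+P_{\tau_bx}\otimes P_{\tau_bx}\bigr).$$
So $\mathcal L_w$ acts on the span of these tensors as $\frac12L_w$ acts on $\ell^2(V)$. This proves the upper bounds.

For the lower bound, let $f$ be a unit vector in a non-trivial irreducible representation, and put $\mathcal E=\langle f,\mathcal L_wf\rangle=\sum_bw(b)\|f-\Pi_bf\|^2$. Suppose first that the centre acts trivially. The elements $R_b=\exp(i\pi P_b/4)$, $b\in B$, generate the projective Clifford group $\mathcal C$. Their squares generate the projective Pauli group $N\cong V$, and $\mathcal C/N=Sp(V)$ with $R_b\mapsto\tau_b$. Both $R_b$ and $R_b^2$ fix $\Pi_bf$, so
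$$\sum_bw(b)\|f-R_b^jf\|^2\leq4\mathcal E\qquad(j=1,2).$$

Testing $L_w$ on the indicator of a vector $x\neq0$ shows that the $b$ with $\Omega(b,x)=1$ have total rate at least $\Lambda/2$. So each non-trivial character of $N$ equals $-1$ on elements $R_b^2$ of total rate at least $\Lambda/2$. Hence the average $f_N$ of $f$ over $N$ satisfies $\|f-f_N\|^2\leq2\mathcal E/\Lambda$. Averaging over $N$ commutes with $\mathcal C$, so we may apply Corollary~\ref{cor:irr} to $f_N$. We find that the average $f_{\mathcal C}$ over $\mathcal C$ satisfies
$$\|f-f_{\mathcal C}\|^2\leq C\mathcal E/\Lambda.$$

The total rate is at least $\Lambda/2$, so some $b$ has $\|f-\Pi_bf\|^2\leq2\mathcal E/\Lambda$. For this $b$ we get $\|f_{\mathcal C}-\Pi_bf_{\mathcal C}\|^2\leq C\mathcal E/\Lambda$. The left side is the same for all $b\neq0$, because $\mathcal C$ permutes the circles transitively. Now \eqref{eq:BH} gives $\|f_{\mathcal C}\|^2\leq C\mathcal E/\Lambda$. Since $\|f\|=1$, we conclude that $\mathcal E\geq c\Lambda$.

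In general, the centre acts trivially on the tensor product of the representation with its conjugate. There the average over a circle dominates $\Pi_b\otimes\bar\Pi_b$, so $f\otimes\bar f$ has energy at most $2\mathcal E$. Its invariant component has squared norm equal to the reciprocal of the dimension, which is at most $1/2$. The previous case gives $2\mathcal E\geq c\Lambda/2$. \qed

\subsection{Proof of Corollary~\ref{cor:sparse}}

We use the matrix Chernoff bound \cite[Theorem~1.1]{T}. Given $k$ independent Hermitian matrices of size $N$, with spectrum in $[0,1]$ and mean at least $\mu$, their average is at least $\mu/2$ except with probability at most $Ne^{-k\mu/8}$. Apply it to $(1-\tau_b)/2$ on the complement of the $Sp(V)$-invariant functions in $\ell^2(V)$. Lemma~\ref{lem:class} holds with $p=1/2$, so we may take $\mu=1/8$. Hence $\lambda_w(V)\geq1/8$ except with probability at most $4^ne^{-200n/64}\leq2^{-n}$. In that event $\Gamma_B$ is transitive on $V-\{0\}$, so it equals $Sp(V)$. Corollary~\ref{cor:irr} and Theorem~\ref{th:pauli} finish the proof. \qed

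\section{Gaps for non-symplectic transvections and other generators}

In this section we prove Theorem~\ref{th:linear}. We first transfer Subsections~\ref{sub:almost} and~\ref{sub:coupling} to $G=SL(V)$.

Let $\Delta$ be the class of all transvections and put $M=V$. An anchor $X$ is now a triple of transvections generating a group $K=SL(E)\times1_F$ as in the theorem. Let $E'\subset V^*$ be the annihilator of $F$. Choose $z\in E$ and $\zeta\in E'$ with $\zeta(z)=1$, let $P$ be the subgroup fixing both, and put
$$A=\{1+z\otimes\alpha:\alpha(z)=0\},\qquad A^*=\{1+a\otimes\zeta:\zeta(a)=0\}.$$
We identify $\hat A$ with $\ker\zeta\subset M$. Linking is defined as before, using some $s=1+x\otimes\eta\in X$.

For a subgroup $H\supset K$, call a pair of subspaces $W\subset V$, $W'\subset V^*$ \emph{complete} if $H$ contains every transvection with centre in $W$ and axis in $W'$. The next lemma is a generation statement of a familiar kind; compare \cite{E}.

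\begin{lemma}\label{lem:complete}
Let $(W,W')$ be a maximal complete pair containing $(E,E')$. If a transvection in $H$ moves a vector of $W$, its centre lies in $W$. If it moves a covector of $W'$, its axis lies in $W'$.
\end{lemma}

\begin{proof}
By duality it suffices to prove the first assertion. Let $t=1+b\otimes\beta\in H$ with $\beta|_W\neq0$. Call $v\in V$ \emph{admissible} if $1+v\otimes\alpha\in H$ for all $\alpha\in W'\cap v^\perp$.

Let $\alpha\in W'\cap b^\perp$ with $\alpha|_W\neq\beta|_W$, and choose $a\in W$ with $\alpha(a)=0$ and $\beta(a)=1$. The commutator of $t$ and $1+a\otimes\alpha$ is $1+b\otimes\alpha$. Such $\alpha$ span $W'\cap b^\perp$, because the restriction of this space to $W$ has dimension at least $2$. So $b$ is admissible.

Now let $v\in b+W$ and $\alpha\in W'\cap v^\perp$. We claim that $\alpha$ vanishes on some admissible $b'\in b+W$. If $\alpha(b)=0$, take $b'=b$. Otherwise $\alpha|_W\neq0$. Choose $\alpha'\in W'$ with $\alpha'(b)=1$ and $\alpha'|_W\neq\alpha|_W$, and then $a\in W$ with $\alpha'(a)=0$ and $\alpha(a)=1$. The element $1+a\otimes\alpha'\in H$ preserves $W'$ and sends $b$ to $b'=b+a$, which proves the claim. Thus
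$$1+v\otimes\alpha=(1+b'\otimes\alpha)(1+(v+b')\otimes\alpha)\in H.$$
So $(W+\FF_2b,W')$ is complete, and $b\in W$ by maximality.
\end{proof}

\begin{lemma}
Lemma~\ref{lem:structure} holds for $SL(V)$, with $A\cup A^*$ in place of $A\cup K$ in \textup{(b)}.
\end{lemma}

\begin{proof}
(a) Let $n=\dim V$. Of the $(2^n-1)(2^{n-1}-1)$ transvections, at least $(2^{n-1}-1)2^{n-2}$ move a given non-zero vector and a given non-zero covector.

(b) The group $A^*$ moves $z$ to any vector on which $\zeta=1$. The group $A$ moves any non-zero $a\in\ker\zeta$ to $a+z$. So every transvection lies in $AA^*AA^*A$.

(c) This is immediate.

(d) Take $(W,W')$ as in Lemma~\ref{lem:complete}; both spaces are then $H$-invariant. Since $t$ moves $x\in W$, its centre $b$ lies in $W$. Since $t$ moves $g\eta$, the transvection $gsg^{-1}$ moves $b$. So $gx\in W$, and hence $gE\subset W$. As $t'$ moves $gx$, its centre lies in $W$ too. Dually, $W'$ contains $gE'$ and the axes of $t$ and $t'$.

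One of $\zeta$, $g\zeta$, $\zeta+g\zeta$, call it $\alpha$, equals $1$ on both $z$ and $gz$. Then $h=1+(z+gz)\otimes\alpha\in H$ sends $gz$ to $z$. The element $h'=1+z\otimes(\zeta+hg\zeta)\in H$ fixes $z$ and sends $hg\zeta$ to $\zeta$. So $h'hg\in P$. Finally, if $v\in\ker\zeta$ is trivial on $A\cap H$, then $W'\cap z^\perp$ and $\zeta$ both vanish on $v$. Hence all of $W'$ does, and $H$ fixes $v$.
\end{proof}

Lemma~\ref{lem:class} now gives $D(A\cup A^*)\geq1/42$ in place of \eqref{eq:far}. The proof of Proposition~\ref{pr:criterion} bounds $D(A)$ as before. It bounds $D(A^*)$ as well, because the definition of a good element is self-dual and $\lambda_w(V^*)=\lambda_w(V)$. Also $K\cong SL_3(2)$ contains a transvection moving both $x$ and $\eta$, as Lemma~\ref{lem:coupling} requires. Hence Propositions~\ref{pr:criterion} and~\ref{pr:anchor} hold for $SL(V)$.

\subsection{Proof of Theorem~\ref{th:linear}}

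We may assume that $\Lambda=\lambda_w(V)>0$ and $\kappa>0$.

(i) Choose $f$ with $L_wf=\lambda f$, where $\lambda=\lambda_w(G)$. By \eqref{eq:energy} and \eqref{eq:bounded}, $D(K)^2\leq C\lambda/\kappa$. Proposition~\ref{pr:anchor} then gives $\lambda\geq c\min(\kappa,\Lambda)$.

(ii) Fix an anchor $X$, and let $g_r$ be the walk with weight $w$. Let $\delta$ be as in Proposition~\ref{pr:criterion}, and let $m$ be the least integer with $2(31/32)^m\leq\delta/2$. Choose $t_1,\dots,t_m\in\Delta$ uniformly and independently. By Lemma~\ref{lem:structure}(a), a given $g$ is linked by some $t_i,t_j$ with probability at least $1-\delta/2$. So we can fix $t_1,\dots,t_m$ such that $g_T$ is linked by two of them with probability at least $1-\delta/2$. Put $Y=X\cup\{t_1,\dots,t_m\}$.

Choose $f$ with $L_{w'}f=\lambda f$, where $\lambda=\lambda_{w'}(G)$. By \eqref{eq:energy} and \eqref{eq:heat}, both $D(Y)^2$ and $\EE|g_T|^2$ are at most $2\lambda/\Lambda$. If $\lambda/\Lambda$ were below a suitable absolute constant, we would have $D(K)\leq\delta$, and $g_T$ would be $\delta$-good with probability at least $1-\delta$. This contradicts Proposition~\ref{pr:criterion}. \qed

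\end{document}
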